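\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}
\usepackage{amsthm}

\begin{document}
\title{\bf A Short Proof of the Linear Lower Bound for Zeros and Poles of Dirichlet Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a one-page proof of B.~Q.~Li's theorem on the number of zeros and poles of a Dirichlet series of finite order, which settled a problem of Bombieri and Perelli. The proof estimates, from above and from below, the integral of a derivative of $f'/f$ along a vertical segment. It also shows that the first of the two alternatives in Li's theorem always holds: for all large $r$, the disk of radius $r$ contains more than $Ar$ zeros and poles, where $A>0$ is a constant.
\end{abstract}

\section{Introduction and the main results}

By a {\it general Dirichlet series} we mean a series
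\begin{equation}\label{series}
\sum_{n=1}^{\infty}a_ne^{-\lambda_ns},\qquad \lambda_1<\lambda_2<\cdots,\quad \lambda_n\to+\infty,
\end{equation}
with complex coefficients, in the variable $s=\sigma+it$; the choice $\lambda_n=\log n$ gives the {\it ordinary} Dirichlet series. Suppose that the sum continues meromorphically to $\mathbb{C}$. How few zeros and poles can it have, if no functional equation or Euler product is assumed? For a meromorphic function $f$, let $n(r,a;f)$ count the $a$-points of $f$ in $|s|\le r$ with multiplicity, and let
\[
N(r,a;f)=\int_0^r\frac{n(u,a;f)-n(0,a;f)}{u}\,du+n(0,a;f)\log r .
\]
Bombieri and Perelli \cite{BP} obtained the following bound, in which the exponents may be arbitrary real numbers. (We quote their result and their problem from \cite{Li}.)

\bigskip
\noindent
{\bf Theorem A.} {\it Let $f$ be a nonconstant meromorphic function of finite order in $\mathbb{C}$. Assume that

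{\rm (a)} in some half-plane $\Re(s)>b$, $f$ is the sum of a uniformly convergent series $\sum a_ne^{\lambda_ns}$ with $\lambda_n\in\mathbb{R}$;

{\rm (b)} $f(s)$ has a finite nonzero limit as $\Re(s)\to+\infty$.

\noindent Then for every $\gamma<1$,
\begin{equation}\label{BPbound}
\limsup_{r\to+\infty}\frac{N(r,0;f)+N(r,\infty;f)}{r^{\gamma}}>0.
\end{equation}}

\noindent
{\bf Problem A} (\cite{BP}, p.~71). {\it Is (\ref{BPbound}) still true for $\gamma=1$?}

\bigskip
They proved that it is when $f$ is also almost periodic in a left half-plane and has a finite nonzero limit as $\Re(s)\to-\infty$. Li answered Problem A affirmatively in full (\cite{Li}, Theorem 1.1), deducing the answer from his main theorem:

\bigskip
\noindent
{\bf Theorem B} (\cite{Li}, Theorem 1.2). {\it Let $f$ be as in Theorem A. Then either there is a constant $A>0$ such that $n(r,0;f)+n(r,\infty;f)>Ar$ for all large $r$, or, for some $r_0>0$,
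\begin{equation}\label{alternative}
\int_{r_0}^{\infty}\frac{n(u,0;f)+n(u,\infty;f)}{u^3}\,du=\infty.
\end{equation}}

The purpose of this note is to give a short proof of Theorem B. The proof makes no case distinction, and so it answers Problem A with a lower limit in place of the upper limit.

\bigskip
\noindent
{\bf Theorem 1.1.} {\it Let $f$ be as in Theorem A. Then
\[
\liminf_{r\to+\infty}\frac{N(r,0;f)+N(r,\infty;f)}{r}>0.
\]}

\noindent
{\bf Remark.} The examples in \cite{Li} show that this is sharp. For $1-e^{-s}$ the counting functions grow only linearly. The functions $e^{-s}$ and $\exp(e^{-s})$ have no zeros or poles; the first violates only (b), and the second only the assumption of finite order.

\bigskip
Both Theorem B and Theorem 1.1 follow from the next statement, which says that the alternative (\ref{alternative}) can be deleted.

\bigskip
\noindent
{\bf Theorem 1.2.} {\it Let $f$ be as in Theorem A. Then there is a constant $A>0$ such that
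\begin{equation}\label{main}
n(r,0;f)+n(r,\infty;f)>Ar
\end{equation}
for all large $r$.}

\bigskip
Our general plan is that of Li, who refers to \cite{BP} for parts of it: eliminate the exponential factor from the Hadamard product of $f$, and then play almost periodicity against a shortage of zeros and poles. Li eliminates the factor by iterating $f(s)\mapsto f(s+\tau)/f(s)$. He then counts the $a$-points of the resulting function, using Rouch\'e's theorem, the Jensen and Poisson--Jensen formulas, a growth estimate for canonical products of genus one, and Cartan's lemma. None of these steps is needed here. We differentiate $\log f$ sufficiently often and integrate the modulus of the derivative along a vertical segment. Each zero or pole in $|s|\le r$ contributes a bounded amount to the integral, and all the others together contribute $o(r)$, while almost periodicity forces the integral to grow linearly.

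Expressing a high derivative of $\log f$ as a sum over the zeros is a classical device; see for instance the proof of Hadamard's theorem in \cite{Ti}, \S 8.24. The closest use of it known to us is by Mu\~noz and P\'erez-Marco \cite{MP1}, \cite{MP2}. From the logarithmic derivative of the Hadamard product and their Poisson--Newton formula, they deduced that $\sum_{\rho\ne0}|\rho|^{-1}=\infty$, where $\rho$ runs over the zeros and poles of a nonconstant, absolutely convergent general Dirichlet series of finite order with leading term $1$. This divergence does not imply a linear bound. They also integrate partial fractions term by term along a vertical line, for a different purpose (\cite{MP2}, Appendix 1). Later work on related questions includes \cite{Li2}, \cite{LS} and \cite{LCL}; the last of these counts the zeros and poles of $f-\alpha$ for slowly growing functions $\alpha$. We have not seen the full texts of these three papers. With that reservation, we know of no earlier proof of Theorem 1.2.

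\section{Consequences of Theorem 1.2}

Theorem B is contained in Theorem 1.2. To obtain Theorem 1.1, and with it the answer to Problem A, integrate (\ref{main}): for large $r$,
\[
N(r,0;f)+N(r,\infty;f)\ge\int_{r/2}^{r}\frac{n(u,0;f)+n(u,\infty;f)}{u}\,du\ge\frac{Ar}{2}.
\]

In \cite{Li}, Corollaries 2.3 and 2.4, bounds valid for all large $r$ are obtained for functions of order less than $2$, a restriction which serves to exclude (\ref{alternative}). Any finite order can now be allowed. The deductions are essentially those of \cite{Li}.

\bigskip
\noindent
{\bf Corollary 2.1.} {\it Let $f$ be a general Dirichlet series that converges uniformly in a right half-plane and continues to a meromorphic function of finite order in $\mathbb{C}$. Let $a\in\mathbb{C}$, and suppose that $f-a$ is not of the form $Ce^{-\lambda s}$ with $C\in\mathbb{C}$, $\lambda\in\mathbb{R}$. Then there is an $A>0$ such that $n(r,a;f)+n(r,\infty;f)>Ar$ for all large $r$.}

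\bigskip
Indeed, write $f-a$ in the form (\ref{series}), let $Ce^{-\lambda s}$ be its first nonzero term, and put $h=e^{\lambda s}(f-a)$. The series for $h$ converges uniformly on a vertical line. Its partial sums are bounded to the right of that line, so by the Phragm\'en--Lindel\"of principle it converges uniformly there as well. Hence $h(s)\to C$ as $\Re(s)\to+\infty$, and Theorem 1.2 applies to $h$.

\bigskip
\noindent
{\bf Corollary 2.2.} {\it Let $F$ and $G$ be distinct meromorphic functions in $\mathbb{C}$ such that $F/G$ has finite order, satisfies {\rm (a)}, and tends to $1$ as $\Re(s)\to+\infty$. Then there is an $A>0$ such that, for all large $r$,
\[
\sum_{|\rho|\le r}|\operatorname{ord}_\rho F-\operatorname{ord}_\rho G|>Ar .
\]}

Here $\operatorname{ord}_\rho$ is the order of vanishing at $\rho$, negative at a pole. The sum equals $n(r,0;F/G)+n(r,\infty;F/G)$, and $F/G$ is nonconstant, so this is Theorem 1.2 for $F/G$.

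\section{Proof of Theorem 1.2}

We use two textbook facts. Throughout, $\rho$ runs over the zeros and poles of $f$, repeated according to multiplicity, and $\pm$ stands for $+$ at a zero and $-$ at a pole.

The first fact is Hadamard's factorization theorem (see \cite{Ha}, Ch.~1). If $f\not\equiv0$ is meromorphic of order less than the integer $k$, then $\sum_{\rho\ne0}|\rho|^{-k}<\infty$ and
\[
f(s)=s^me^{Q(s)}\prod_{\rho\ne0}\Bigl\{\Bigl(1-\frac{s}{\rho}\Bigr)\exp\sum_{j=1}^{k-1}\frac{s^j}{j\rho^j}\Bigr\}^{\pm1},
\]
where $m\in\mathbb{Z}$, $Q$ is a polynomial of degree less than $k$, and the product converges locally uniformly away from the points $\rho$. Differentiating the logarithm $k$ times removes all the polynomials and leaves
\begin{equation}\label{hadamard}
g(s):=\Bigl(\frac{f'}{f}\Bigr)^{(k-1)}(s)=(-1)^{k-1}(k-1)!\sum_\rho\frac{\pm1}{(s-\rho)^k}.
\end{equation}

The second fact is Bohr's almost periodicity (see \cite{Be}, Ch.~III). If $f(s)=\sum a_ne^{\lambda_ns}$, $\lambda_n\in\mathbb{R}$, converges uniformly in a vertical strip $S$ of finite width, then for each $\epsilon>0$ there is an $l>0$ such that every real interval of length $l$ contains a number $\tau$ with
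\begin{equation}\label{bohr}
|f(s+i\tau)-f(s)|\le\epsilon\qquad(s\in S).
\end{equation}

\medskip
\noindent
{\bf Proof of Theorem 1.2.} Dividing $f$ by a constant, we may assume that the limit in (b) is $1$. Fix $c>b+1$ such that
\[
|f(s)-1|\le\tfrac12\qquad\text{for }\Re(s)\ge c-1 .
\]
In this half-plane $f$ has no zeros or poles, and the principal branch of $\log f$ is analytic and bounded. Fix an integer $k\ge2$ greater than the order of $f$, and let $g=(\log f)^{(k)}$ be the function in (\ref{hadamard}). We estimate
\[
I(r)=\int_0^{r/4}|g(c+it)|\,dt\qquad(r>4|c|)
\]
in two ways.

\medskip
{\it Upper bound.} Let $s=c+it$ with $0\le t\le r/4$, so that $|s|\le r/2$. Since $\Re(s-\rho)\ge1$ and $k\ge2$, every $\rho$ satisfies
\[
|s-\rho|^{-k}\le|s-\rho|^{-2}\le\frac{1}{1+(t-\Im\rho)^2},
\]
and the last expression has integral $\pi$ over $t\in\mathbb{R}$. We use this when $|\rho|\le r$. When $|\rho|>r$ we use $|s-\rho|\ge|\rho|/2$ instead. Then (\ref{hadamard}) gives
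\begin{equation}\label{upper}
\frac{I(r)}{(k-1)!}\le\pi\bigl(n(r,0;f)+n(r,\infty;f)\bigr)+\frac r4\sum_{|\rho|>r}\frac{2^k}{|\rho|^k}.
\end{equation}
The last sum is the tail of a convergent series, so the last term is $o(r)$.

\medskip
{\it Lower bound.} If $g$ vanished identically, $\log f$ would be a polynomial bounded in a half-plane, and $f$ would be constant. So the zeros of $g$ are isolated, and
\[
\delta:=\int_0^1|g(c+it)|\,dt>0 .
\]
Apply (\ref{bohr}) in the strip $S=\{|\Re(s)-c|\le1\}$ with $\epsilon=\delta/(4\cdot k!)$, and let $l$ and $\tau$ be as there. The derivative of $\log w$ has modulus at most $2$ in the disk $|w-1|\le\frac12$, so $|\log f(s+i\tau)-\log f(s)|\le2\epsilon$ in $S$. Cauchy's inequality for the $k$th derivative, on circles of radius $1$, now yields
\[
|g(c+it+i\tau)-g(c+it)|\le2\epsilon\,k!=\frac{\delta}{2}\qquad(t\in\mathbb{R}).
\]
Hence $\int_\tau^{\tau+1}|g(c+it)|\,dt\ge\delta/2$. Every interval of length $l+1$ contains such an interval $[\tau,\tau+1]$, and therefore
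\begin{equation}\label{lower}
I(r)\ge\frac{\delta}{2}\Bigl\lfloor\frac{r}{4(l+1)}\Bigr\rfloor .
\end{equation}

Comparing (\ref{upper}) with (\ref{lower}), we obtain
\[
\liminf_{r\to+\infty}\frac{n(r,0;f)+n(r,\infty;f)}{r}\ge\frac{\delta}{8\pi(l+1)(k-1)!}>0,
\]
which proves (\ref{main}). \hfill$\Box$

\bigskip
\noindent
{\bf Remark.} As in \cite{Li}, we have read the limit in (b) as uniform in $t$. This is no restriction. Suppose only that $f(\sigma)\to L\in\mathbb{C}$ along the real axis, and let $P$ be a partial sum with $|f-P|\le\epsilon$ in $\Re(s)>b$. Then $P(\sigma)$ is bounded as $\sigma\to+\infty$, so after equal exponents are collected, $P$ has no positive exponent. Thus $P$ tends to its constant term uniformly in $t$, and that term lies within $\epsilon$ of $L$. It follows that $|f(s)-L|\le3\epsilon$ whenever $\Re(s)$ is large enough.

\begin{thebibliography}{99}

\bibitem{Be} A. S. Besicovitch, {\it Almost Periodic Functions}, Dover, New York, 1955.

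\bibitem{BP} E. Bombieri and A. Perelli, Zeros and poles of Dirichlet series, {\it Atti Accad. Naz. Lincei Rend. Lincei (9) Mat. Appl.} 12 (2001), 69--73.

\bibitem{Ha} W. K. Hayman, {\it Meromorphic Functions}, Clarendon Press, Oxford, 1964.

\bibitem{Li} B. Q. Li, On the number of zeros and poles of Dirichlet series, {\it Trans. Amer. Math. Soc.} 370 (2018), 3865--3883. Statement numbers refer to arXiv:1602.08458.

\bibitem{Li2} B. Q. Li, On uniqueness of Dirichlet series, {\it Quart. J. Math.} 72 (2021), 1089--1097.

\bibitem{LS} B. Q. Li and J. Steuding, Fixed points of the Riemann zeta function and Dirichlet series, {\it Monatsh. Math.} 198 (2022), 581--589.

\bibitem{LCL} F. L\"u, Z. Cao and W. L\"u, On the value distribution of general Dirichlet series, {\it Ann. Polon. Math.} 133 (2024), 17--35.

\bibitem{MP1} V. Mu\~noz and R. P\'erez-Marco, Poisson--Newton formulas and Dirichlet series, arXiv:1301.6511.

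\bibitem{MP2} V. Mu\~noz and R. P\'erez-Marco, On the genus of meromorphic functions, arXiv:1306.2165.

\bibitem{Ti} E. C. Titchmarsh, {\it The Theory of Functions}, 2nd ed., Oxford University Press, 1939.

\end{thebibliography}

\end{document}
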